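\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sD}{\mathscr D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbbm 1}
\newcommand{\La}{\Lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

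\begin{document}

\title[The Haar system: reduction to a single scale]
{The Haar system in Triebel-Lizorkin spaces: reduction to a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46B15, 42C40}
\keywords{Haar system, Schauder basis, unconditional basis, dyadic averaging operators, Triebel-Lizorkin spaces}

\begin{abstract}
We give a short proof of the theorems of Garrig\'os, Seeger and Ullrich which determine when the Haar system is a Schauder basis of $F^s_{p,q}(\R^d)$ and when the dyadic averaging operators are uniformly bounded. All positive cases, including the endpoints, follow by dilation from one identity for the averaging operator at scale one. The necessary conditions for unconditionality are then obtained from the law of large numbers.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

In this paper we give a simpler proof of the results of Garrig\'os, Seeger and Ullrich \cite{gsu-tl} on the basis properties of the Haar system in the spaces $F^s_{p,q}(\R^d)$. Their work settled the limiting cases left open in \cite{triebel-bases, su, sudet, gsu}. For the corresponding questions in Besov spaces see \cite{gsu-besov, oswald}.

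We begin with the notation. Let $Q=[0,1)^d$ and $\chi=\one_Q$, and let $\sD_k$ be the family of cubes $I_{k,\nu}=2^{-k}(\nu+Q)$, $\nu\in\Z^d$. With $h^{(0)}=\one_{[0,1)}$ and $h^{(1)}=\one_{[0,1/2)}-\one_{[1/2,1)}$, put
\[
h^\epsilon_{k,\nu}(x)=\prod_{i=1}^d h^{(\epsilon_i)}(2^kx_i-\nu_i),\qquad \epsilon\in\{0,1\}^d .
\]
We call $k$ the level of this function. The Haar system $\sH_d$ consists of the $h^{0}_{0,\nu}$ and of the $h^\epsilon_{k,\nu}$ with $k\ge0$ and $\epsilon\ne0$. For a finite set $E\subset\sH_d$ we write $P_Ef=\sum_{h\in E}\|h\|_2^{-2}\langle f,h\rangle h$. The partial sum operators of an enumeration $\cU=\{u_n\}_{n\ge1}$ of $\sH_d$ are $S_R=P_{\{u_1,\dots,u_R\}}$.

The first three theorems below carry the same numbers as in \cite{gsu-tl}.

\begin{theorem}\label{th_unc}
Let $0<p,q<\infty$ and $s\in\R$. The system $\sH_d$ is an unconditional basis of $F^s_{p,q}$ exactly when
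\begin{equation}\label{unc_range}
\max\big\{\tfrac d\varrho-d,\ \tfrac1\varrho-1\big\}<s<\min\big\{1,\tfrac1\varrho\big\}
\quad\text{for both $\varrho=p$ and $\varrho=q$.}
\end{equation}
\end{theorem}

The sufficiency of \eqref{unc_range} is an earlier theorem of Triebel \cite[Theorem 2.21]{triebel-bases}. We quote it, as is done in \cite{gsu-tl}, and make no use of it. All other assertions in Theorems \ref{th_unc}--\ref{th_growth} are proved here. Our main concern is the Schauder basis property, for the following orderings.

\begin{definition}
Let $I_\nu^{**}=\nu+[-2,3]^d$. An enumeration $\cU$ is \emph{strongly admissible} if there is $b\in\mathbb N$ with this property: whenever $u_n$ and $u_{n'}$ are supported in the same $I^{**}_\nu$, $\nu\in\Z^d$, and the level of $u_{n'}$ exceeds that of $u_n$ by at least $b$, one has $n<n'$.
\end{definition}

\begin{theorem}\label{th_sch}
Let $0<p,q\le\infty$ and $s\in\R$. All strongly admissible enumerations of $\sH_d$ are Schauder bases of $F^s_{p,q}$ if and only if $q<\infty$ and one of the following holds:
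\begin{enumerate}
\item[(i)] $1<p<\infty$ and $\frac1p-1<s<\frac1p$;
\item[(ii)] $\frac d{d+1}<p\le1$ and $\frac dp-d\le s<1$.
\end{enumerate}
\end{theorem}

This rests on bounds for the dyadic averages and for the Haar multipliers of one level,
\[
\E_Nf=\sum_{I\in\sD_N}\Big(\frac1{|I|}\int_If\Big)\one_I,\qquad
T_N[f,\fa]=\sum_{\epsilon\ne0}\sum_{\nu\in\Z^d}a_{\nu,\epsilon}2^{Nd}\langle f,h^\epsilon_{N,\nu}\rangle h^\epsilon_{N,\nu}.
\]
Throughout, $N\ge0$ and $\fa=(a_{\nu,\epsilon})$ satisfies $\|\fa\|_\infty\le1$. No constant depends on $N$ or $\fa$.

\begin{theorem}\label{th_EN}
Let $0<p,q\le\infty$ and $s\in\R$. The $\E_N$ extend from $\cS$ to a uniformly bounded family of operators on $F^s_{p,q}$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $1<p\le\infty$ and $\frac1p-1<s<\frac1p$;
\item[(ii)] $\frac d{d+1}<p\le1$ and $\frac dp-d\le s<1$;
\item[(iii)] $\frac d{d+1}\le p<1$, $s=1$ and $q\le2$;
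\item[(iv)] $p=\infty$ and $s=0$.
\end{enumerate}
In these cases the $T_N[\cdot,\fa]$ are uniformly bounded as well.
\end{theorem}

Let $\fA$ be the set of pairs $(s,p)$ which satisfy both of the conditions
\begin{gather}
s<\tfrac1p\quad\text{or}\quad (s,p)=(0,\infty),\label{up}\\
s>\tfrac1p-1\ \text{ if }p>1,\qquad s\ge\tfrac dp-d\ \text{ if }p\le1.\label{low}
\end{gather}
They express that $\chi$ belongs to $F^s_{p,q}$ and defines a bounded functional on it (Lemma \ref{L_cube}). The list in Theorem \ref{th_sch} amounts to $(s,p)\in\fA$, $s<1$ and $p,q<\infty$. The list in Theorem \ref{th_EN} amounts to $(s,p)\in\fA$ and either $s<1$, or $s=1$ and $q\le2$.

One inequality covers all of $\fA$. Fix a real even $\eta\in C_c^\infty(\{|\xi|<3/8\})$ with $\eta=1$ for $|\xi|\le1/4$, and let $\varPi_j=\eta(2^{-j}D)$, $j\in\Z$.

\begin{theorem}\label{th_main}
Let $(s,p)\in\fA$ and $0<r\le\infty$. For $t\in\R$ let $X^t=B^t_{p,r}$ if $s<1/p$, and $X^t=F^t_{\infty,r}$ if $(s,p)=(0,\infty)$. Then, for $f\in F^s_{p,\infty}$,
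\begin{equation}\label{main}
\|\E_Nf-\varPi_Nf\|_{X^s}+\|T_N[f,\fa]\|_{X^s}\lc\rho^s_N(f),
\end{equation}
where
\[
\rho_N^s(f)=2^{N(s-1)}\|\varPi_N\nabla f\|_p+\Big\|\sup_{k>N}2^{k(s-1)}|(\varPi_k-\varPi_{k-1})\nabla f|\Big\|_p .
\]
\end{theorem}

We shall see that $\rho^s_N(f)\lc\|f\|_{F^s_{p,\infty}}$ for $s<1$ and that $\rho^1_N(f)\lc\|f\|_{F^1_{p,2}}$. Thus \eqref{main} contains the three endpoint estimates \cite[Theorems 1.5--1.7]{gsu-tl}. It also gives the upper bound in the next result, which is \cite[Theorem 1.8]{gsu-tl}.

\begin{theorem}\label{th_growth}
If $\frac d{d+1}\le p<1$ and $2<q\le\infty$, then the norm of $\E_N$ on $F^1_{p,q}$ is comparable to $N^{1/2-1/q}$ for $N\ge1$.
\end{theorem}

The proofs in \cite{gsu, gsu-tl} decompose both $f$ and $\E_Nf$ in frequency and distinguish four cases, according to the positions of the two frequencies relative to $2^N$. Each of the three endpoints then needs its own argument, and several estimates are imported from \cite{gsu, gsu-besov}. The wavelet proof in \cite{gsu-wav}, for $d=1$ and without endpoints, has the same four cases. We replace this analysis by an explicit identity
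\begin{equation}\label{div_intro}
\E_0-\varPi_0=\sum_{i,j=1}^d\partial_iK_{ij}\partial_j,\qquad K_{ij}\colon F^{s-1}_{p,\infty}\to X^{s+1}.
\end{equation}
The operators $K_{ij}$ do not involve $N$. They are bounded because of the two properties of $\chi$ just mentioned and Triebel's localization principle. The derivatives in \eqref{div_intro} move the smoothness to $s-1$ on the input side and to $s+1$ on the output side, where the respective dilations have the right norms. So \eqref{main} is a rescaling of \eqref{div_intro}, and the endpoints need no further work.

Several ingredients are not new. From \cite{gsu, gsu-besov, gsu-tl} we take the comparison of $\E_N$ with $\varPi_N$, the use of $\|\varPi_N\nabla f\|_p$ at $s=1$, the passage from $\E_N$ and $T_N$ to partial sums, and, with small changes, the test functions in \S\ref{S_cube} and \S\ref{S_nec}. The relations \eqref{commute} are a form of the commuting property of the lowest order Raviart-Thomas elements \cite{rt}. Writing a Haar function as the derivative of a hat function is classical; see \cite{triebel-bases}. For $d=1$, endpoint bounds for the Haar coefficients of one level also appear in \cite{gsu-frames}. Superposing many separated scales in order to detect the index $q$ is an idea of Christ and Seeger \cite{cs} and of Seeger and Ullrich \cite{su}. We use it in the form of a transference principle (Proposition \ref{P_trans}), which avoids the quantitative constructions of \cite{su} but gives no growth rates.

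\subsection*{\it This paper}
Standard facts are collected in \S\ref{S_pre}. Theorem \ref{th_main} is proved in \S\ref{S_main}, and Theorems \ref{th_EN} and \ref{th_growth} in \S\ref{S_EN}. The Schauder and unconditional basis properties are treated in \S\ref{S_sch} and \S\ref{S_unc}.

\section{Preliminaries}\label{S_pre}

\subsection{\it Quasi-norms and standard facts}
We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and $m(D)$ is the Fourier multiplier with symbol $m$. Let $\La_0=\varPi_0$ and $\La_k=\varPi_k-\varPi_{k-1}$ for $k\ge1$. We write $\|\{g_k\}_{k\ge0}\|_{p,q}$ for the quasi-norm in $L^p(\ell^q)$, except that for $q<p=\infty$ it stands for
\[
\sup_{n\ge0}\sup_{I\in\sD_n}\Big(\frac1{|I|}\int_I\sum_{k\ge n}|g_k|^q\Big)^{1/q}.
\]
Then $\|f\|_{F^s_{p,q}}=\|\{2^{ks}\La_kf\}\|_{p,q}$ and $\|f\|_{B^s_{p,q}}=\|\{2^{ks}\|\La_kf\|_p\}\|_{\ell^q}$.

We need the following general facts, none of which concerns the Haar system. They can be found in \cite{Tr83, Tr92, FJ}; for $F^s_{\infty,q}$ see \cite{FJ, Tr20, park}.

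\smallskip\noindent
(P1) \emph{Embeddings and limits.} One has $B^s_{p,\min\{p,q\}}\hookrightarrow F^s_{p,q}\hookrightarrow F^s_{p,\infty}\hookrightarrow B^t_{p,r}$ for $t<s$, and the Sobolev embedding $F^{d/p-d}_{p,\infty}\hookrightarrow F^0_{1,\infty}$ for $p\le1$ \cite[2.7.1]{Tr83}. For $p<\infty$ the space $F^0_{p,2}$ is the local Hardy space, so $\|u\|_p\lc\|u\|_{F^0_{p,2}}$ for bounded continuous $u$. The space $F^s_{p,q}$ is separable if and only if $p,q<\infty$, and then $C_c^\infty$ is dense. Both scales have the Fatou property: $\|f\|\lc\sup_n\|f_n\|$ if $f_n\to f$ in $\cS'$.

\smallskip\noindent
(P2) \emph{Multipliers.} If $|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{\mu-|\alpha|}$ for all $\alpha$, then $m(D)$ maps $F^s_{p,q}$ to $F^{s-\mu}_{p,q}$ and $B^s_{p,q}$ to $B^{s-\mu}_{p,q}$, with bounds controlled by finitely many $C_\alpha$. Multiplication by a $C_c^\infty$ function is bounded, translations are uniformly bounded, and $f\mapsto f(2\,\cdot)$ is an isomorphism.

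\smallskip\noindent
(P3) \emph{Localization} (\cite[2.4.7]{Tr92}, \cite[2.4.2]{Tr20}). Let $\varsigma\in C_c^\infty((-1,2)^d)$ satisfy $\sum_{\nu\in\Z^d}\varsigma(\cdot-\nu)=1$. Then $\|f\|_{F^s_{p,q}}$ is equivalent to the $\ell^p$ quasi-norm of the numbers $\|\varsigma(\cdot-\nu)f\|_{F^s_{p,q}}$. By (P2) it follows that
\begin{equation}\label{loc}
\big\|\{\|\zeta(\cdot-\nu)f\|_{F^s_{p,q}}\}\big\|_{\ell^p}\lc\|f\|_{F^s_{p,q}},\qquad
\Big\|\sum_\nu g_\nu\Big\|_{F^s_{p,q}}\lc\big\|\{\|g_\nu\|_{F^s_{p,q}}\}\big\|_{\ell^p}
\end{equation}
whenever $\zeta\in C_c^\infty$ and the $g_\nu(\cdot+\nu)$ are supported in a fixed compact set.

\smallskip\noindent
(P4) \emph{Peetre's inequality.} Let $\La_k^*f(x)=\sup_y(1+2^k|y|)^{-d-1}|\La_kf(x+y)|$. For $1\le p\le\infty$ one has $\|\sup_k2^{ks}\La_k^*f\|_p\lc\|f\|_{F^s_{p,\infty}}$.

\smallskip\noindent
(P5) \emph{Local means.} Let $\beta_0,\beta\in C_c^\infty((-\frac14,\frac14)^d)$, with $\widehat\beta_0\ne0$ for $|\xi|\le1$ and $\widehat\beta\neq0$ for $\frac18\le|\xi|\le1$, and let $\beta$ have sufficiently many vanishing moments (at least those of order $\le1$). Put $\beta_k=2^{kd}\beta(2^k\cdot)$ for $k\ge1$, and $L_kf=\beta_k*f$. Then $\La_k$ may be replaced by $L_k$ in both quasi-norms.

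\smallskip\noindent
(P6) \emph{Atoms.} If $w\in C_c^\infty$ has sufficiently many vanishing moments, depending on $s,p,q$, and $w_{k,\nu}=w(2^k\cdot-\nu)$, then for finite sums
\[
\Big\|\sum_{k\ge0}\sum_\nu c_{k,\nu}w_{k,\nu}\Big\|_{F^s_{p,q}}\lc\Big\|\Big\{2^{ks}\sum_\nu|c_{k,\nu}|\one_{I_{k,\nu}}\Big\}_k\Big\|_{p,q}.
\]

Atoms are used only for counterexamples. We take $w=\partial_1^MW$, where $M$ is large and $W\in C_c^\infty((-\frac12,\frac12)\times(0,1)^{d-1})$ is chosen so that $\int_{\{x_1>0\}}w=1$.

We also record how local means see a jump. For $k\ge1$,
\begin{equation}\label{jump}
L_k\one_{\{x_1>0\}}(x)=\gamma(2^kx_1),\qquad\text{where }\ \gamma(t)=\int_{\{z_1<t\}}\beta(z)\,dz .
\end{equation}
Here $\gamma\in C_c^\infty((-\frac14,\frac14))$, and $\gamma\not\equiv0$ because $\widehat\beta(e_1)\ne0$.

\subsection{\it The characteristic function of a cube}\label{S_cube}
The next lemma is known; see \cite[4.6.3]{RS} and \cite[\S8]{gsu-tl}. We include a proof. The disjoint shells in it are a variant of a device used for traces in \cite{FJ} and for $\E_N$ in \cite[\S4]{gsu-tl}.

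\begin{lemma}\label{L_cube}
Let $0<p,q\le\infty$, $s\in\R$, and let $I$ be a dyadic cube.
\begin{enumerate}
\item[(a)] $\one_I\in F^s_{p,q}$ if and only if \eqref{up} holds.
\item[(b)] If \eqref{low} holds, then $\sum_{k\ge0}|\int_I\La_kf|\le C_{|I|}\|f\|_{F^s_{p,\infty}}$.
\item[(c)] If $|\int_Qf|\lc\|f\|_{F^s_{p,q}}$ for all $f\in C_c^\infty$, then \eqref{low} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $I=Q$. The functions $L_k\chi$ are uniformly bounded and supported within distance $O(2^{-k})$ of $\partial Q$. Hence $\|L_k\chi\|_p\lc2^{-k/p}$ and, for $q<\infty$, $\int_J|L_k\chi|^q\lc2^{n-k}|J|$ when $J\in\sD_n$ and $k\ge n$. This proves sufficiency.

Conversely, $L_k\chi(x)=\gamma(2^kx_1)$ on $(-\frac12,\frac12)\times(\frac14,\frac34)^{d-1}$ for $k\ge1$. Choose an interval on which $|\gamma|\ge c>0$ and whose dyadic dilates are disjoint. We obtain $\|\chi\|_{F^s_{p,\infty}}\gtrsim\|\{2^{k(s-1/p)}\}_{k\ge1}\|_{\ell^p}$, which forces \eqref{up}.

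(b) By the Sobolev embedding we may assume $p\ge1$. The shells
\[
Z_k=\{x: 2^{-k}<\dist(x,I)\le2^{1-k}\}
\]
are disjoint and have measure $O(2^{-k})$. For $k\ge1$, the function $\La_kf$ is the divergence of $V_k=\nabla\Delta^{-1}\La_kf$. Since $V_k=2^{k(d-1)}\kappa(2^k\cdot)*\La_kf$ with a fixed Schwartz kernel $\kappa$, we have $|V_k(y)|\lc2^{-k}\La_k^*f(x)$ for $|x-y|\le2^{1-k}$. For $y$ in a face of $I$, average this bound over the points $x\in Z_k$ on the outer normal at $y$. The divergence theorem gives
\[
\Big|\int_I\La_kf\Big|\le\int_{\partial I}|V_k|\lc\int_{Z_k}\La_k^*f .
\]
For $k=0$ the resulting inequality is obvious. By H\"older's inequality and (P4),
\[
\sum_k\Big|\int_I\La_kf\Big|\lc\|f\|_{F^s_{p,\infty}}\Big\|\sum_k2^{-ks}\one_{Z_k}\Big\|_{p'} .
\]
The last factor is finite if $s>-1/p'$, and also if $p=1$ and $s=0$.

(c) For $n\ge1$ let
\begin{equation}\label{tests}
f_n=2^{nd}w_{n,0},\qquad g_n=\sum_{k=1}^n2^k\sum_{\nu:\ \nu_1=0,\ I_{k,\nu}\subset Q}w_{k,\nu}.
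\end{equation}
Then $\int_Qf_n=1$ and $\int_Qg_n=n$. By (P6), $\|f_n\|_{F^s_{p,q}}\lc2^{n(s+d-d/p)}$, so $s\ge d/p-d$. Also
\[
\|g_n\|_{F^{1/p-1}_{p,q}}\lc\big\|\{2^{k/p}\one_{Q\cap\{x_1<2^{-k}\}}\}_{1\le k\le n}\big\|_{p,q}\lc n^{1/p}.
\]
Indeed, for $p<\infty$ the $\ell^q$ quasi-norm at $x\in Q$ is $O((x_1+2^{-n})^{-1/p})$, and for $p=\infty$ one argues as in (a). This excludes $s\le1/p-1$ when $p>1$.
\end{proof}

Under \eqref{low} we define $\int_If=\lim_n\int_I\varPi_nf$ for $f\in F^s_{p,\infty}$. This is the usual integral if $f\in L^1$. It gives a meaning to $\E_Nf$, $T_N[f,\fa]$ and $P_Ef$. By (b), for fixed $N$ and $n\to\infty$,
\begin{equation}\label{ext}
\E_N\varPi_nf\to\E_Nf,\qquad T_N[\varPi_nf,\fa]\to T_N[f,\fa]
\end{equation}
pointwise and boundedly, and therefore in $\cS'$.

\section{Proof of Theorem \ref{th_main}: reduction to the case $N=0$}\label{S_main}

Fix $(s,p)\in\fA$ and $r$, and abbreviate $F^t=F^t_{p,\infty}$ and $\varPi=\varPi_0$. Until the last step, $f$ is bounded and has compact spectrum. In particular, distributions are only paired with smooth functions, and bounds for operators on $F^t$ are meant for such $f$.

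\subsection{\it Operators at scale one}
For a compactly supported distribution $u$ let
\[
\cA_uf=\{\langle u(\cdot-\nu),f\rangle\}_{\nu\in\Z^d},\qquad \cB_uc=\sum_{\nu\in\Z^d}c_\nu\,u(\cdot-\nu).
\]
Thus $\E_0=\cB_\chi\cA_\chi$. Let $\sigma_i$ be surface measure on the face $\{x_i=0\}$ of $Q$, and let $\tau_i(x)=(1-|x_i|)(\chi(x)+\chi(x+e_i))$. Then
\[
\partial_i\chi=\sigma_i-\sigma_i(\cdot-e_i),\qquad\partial_i\tau_i=\chi(\cdot+e_i)-\chi .
\]
If $c=\cA_\chi f$, the first formula gives $\partial_i\E_0f=\sum_\nu(c_\nu-c_{\nu-e_i})\sigma_i(\cdot-\nu)$, and the second gives $c_\nu-c_{\nu-e_i}=(\cA_{\tau_i}\partial_if)_\nu$. This proves the first of the relations
\begin{equation}\label{commute}
\partial_i\E_0=\cB_{\sigma_i}\cA_{\tau_i}\partial_i,\qquad\E_0\partial_i=\partial_i\cB_{\tau_i}\cA_{\sigma_i}.
\end{equation}
The second is its transpose. All sums are locally finite, so both hold on $C^\infty$.

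Let $\cV$ be the span of the functions $\zeta\one_I$, with $\zeta\in C_c^\infty$ and $I$ dyadic. It contains $\chi$, the $\tau_i$ and the Haar functions.

\begin{lemma}\label{L_AB}
For $u\in\cV$ the following operators are bounded:
\[
\cA_u\colon F^s\to\ell^p,\quad\cB_u\colon\ell^p\to X^s,\quad
\cA_{\sigma_i}\colon F^{s+1}\to\ell^p,\quad\cB_{\sigma_i}\colon\ell^p\to X^{s-1}.
\]
\end{lemma}

\begin{proof}
Choose $t\in(s,1/p)$, or $t=0$ if $(s,p)=(0,\infty)$. By Lemma \ref{L_cube} and (P2), $u\in F^t_{p,r}$ and $|\langle u,g\rangle|\lc\|g\|_{F^s}$ for $g\in C_c^\infty$. Since $\sigma_i=\zeta\,\partial_i\chi$ for a suitable $\zeta\in C_c^\infty$, also $\sigma_i\in F^{t-1}_{p,r}$ and $|\langle\sigma_i,g\rangle|\lc\|g\|_{F^{s+1}}$. The bounds for $\cA_u$ and $\cA_{\sigma_i}$ now follow from the first inequality in \eqref{loc}, with a cutoff equal to $1$ near the support of $u$ or $\sigma_i$. The other two follow from the second inequality, because $F^t_{p,r}\hookrightarrow X^s$ and $F^{t-1}_{p,r}\hookrightarrow X^{s-1}$.
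\end{proof}

\subsection{\it The factorization}

\begin{proposition}\label{P_fact}
Let $T=\E_0-\varPi$ or $T=T_0[\cdot,\fa]$. Then $T=\sum_{i,j}\partial_iK_{ij}\partial_j$ with bounded operators $K_{ij}\colon F^{s-1}\to X^{s+1}$.
\end{proposition}

\begin{proof}
Let $G=\Delta^{-1}(\mathrm{Id}-\varPi)$, so that
\begin{equation}\label{split}
\mathrm{Id}=\varPi+\sum_i\partial_iG\partial_i .
\end{equation}
By (P2), $G$ gains two derivatives and $\varPi$ gains any number.

We insert \eqref{split} on both sides of $\E_0$, and look first at $\varPi\E_0\varPi$. With $\phi=\varPi\chi$, its kernel is
\[
\sum_\nu\phi(x-\nu)\phi(y-\nu)=\int\phi(x-z)\phi(y-z)\,dz .
\]
This is Poisson's formula, since the integrand has spectrum in $\{|\xi|<3/4\}$. Hence $\varPi\E_0\varPi-\varPi$ is the Fourier multiplier with symbol $\eta^2|\widehat\chi|^2-\eta$. The symbol belongs to $C_c^\infty$, is even, and vanishes at $0$. By Taylor's formula the operator equals $\sum_{i,j}\partial_i\,m_{ij}(D)\,\partial_j$ with $m_{ij}\in C_c^\infty$.

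In the two mixed terms we use \eqref{commute}. The result is the required identity for $\E_0-\varPi$, with
\begin{equation}\label{K}
K_{ij}=m_{ij}(D)+\partial_iG\,\cB_\chi\cA_\chi\,G\partial_j
+\delta_{ij}\big(G\,\cB_{\sigma_i}\cA_{\tau_i}\varPi+\varPi\,\cB_{\tau_i}\cA_{\sigma_i}G\big).
\end{equation}
The first term is smoothing. By Lemma \ref{L_AB} the other three act, respectively, as
\begin{gather*}
F^{s-1}\to F^s\to\ell^p\to X^s\to X^{s+1},\\
F^{s-1}\to F^s\to\ell^p\to X^{s-1}\to X^{s+1},\\
F^{s-1}\to F^{s+1}\to\ell^p\to X^s\to X^{s+1}.
\end{gather*}

The operator $T_0[\cdot,\fa]$ is a sum of $2^d-1$ operators $\cB_h\,a\,\cA_h$, where $h=h^\epsilon_{0,0}$, $\epsilon\ne0$, and $a$ is a diagonal contraction of $\ell^p$. Pick $l$ with $\epsilon_l=1$. Then $h=\partial_lv$ for some $v\in\cV$, and \eqref{split} gives
\[
\cB_h=\sum_i\partial_i\big(\delta_{il}\varPi\cB_v+\partial_iG\cB_h\big),\qquad
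\cA_h=\sum_j\big(-\delta_{jl}\cA_v\varPi+\cA_hG\partial_j\big)\partial_j .
\]
The operators in parentheses map $\ell^p$ to $X^{s+1}$ and $F^{s-1}$ to $\ell^p$, respectively.
\end{proof}

\subsection{\it Rescaling}
Let $\theta_Ng=g(2^N\cdot)$, so that $\varPi_{k+N}\theta_N=\theta_N\varPi_k$ for all integers $k,N$. The definition of the quasi-norm and a change of variables give
\begin{equation}\label{rho}
2^{N(s-1-d/p)}\|\theta_{-N}\nabla f\|_{F^{s-1}}\approx\rho^s_N(f).
\end{equation}
In the other direction we use the standard dilation estimate, cf.\ \cite[3.4.1]{Tr83}:
\begin{equation}\label{dil}
\|\theta_Ng\|_{X^t}\lc2^{N(t-d/p)}\|g\|_{X^t}\qquad\text{if }\ t>\alpha:=d(\tfrac1p-1)_+ .
\end{equation}
We recall its proof, in order to include $F^t_{\infty,r}$. For $k>N$ we have $\La_k\theta_Ng=\theta_N\La_{k-N}g$, and these terms are handled by a change of variables. (For $F^t_{\infty,r}$, note that an average over a larger dyadic cube is a mean of averages over cubes of $\sD_N$.) For $0\le k\le N$ we use the inequality $\|u*v\|_p\lc\|u\|_{\min\{p,1\}}\|v\|_p$ for functions with spectrum in the unit ball \cite[1.5.1]{Tr83}. It gives
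\[
2^{kt}\|\varPi_k\theta_Ng\|_p=2^{kt-Nd/p}\|\varPi_{k-N}\varPi_1g\|_p\lc2^{N(t-d/p)}2^{-(N-k)(t-\alpha)}\|\varPi_1g\|_p .
\]
Summing this geometric sequence proves \eqref{dil}.

\begin{proof}[Proof of Theorem \ref{th_main}]
Each of the operators in \eqref{main} has the form
\[
\theta_NT\theta_{-N}=2^{-2N}\sum_{i,j}\partial_i\,\theta_NK_{ij}\theta_{-N}\,\partial_j ,
\]
with $T$ as in Proposition \ref{P_fact}. By \eqref{low} we may apply \eqref{dil} with $t=s+1$. Together with \eqref{rho} this gives
\[
\|\theta_NT\theta_{-N}f\|_{X^s}\lc2^{-2N}2^{N(s+1-d/p)}\|\theta_{-N}\nabla f\|_{F^{s-1}}\approx\rho^s_N(f).
\]
For a general $f\in F^s$, apply this to $\varPi_nf$ with $n\ge N$, which is bounded and has compact spectrum. By \eqref{rho} and (P2), $\rho^s_N(\varPi_nf)\lc\rho^s_N(f)$. We conclude by \eqref{ext} and the Fatou property.
\end{proof}

\begin{remark}
On the left of \eqref{main}, $\eta$ can be replaced by any $C_c^\infty$ function equal to $1$ near the origin. Only the $m_{ij}$ in \eqref{K} change.
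\end{remark}

\section{The dyadic averaging operators: proof of Theorems \ref{th_EN} and \ref{th_growth}}\label{S_EN}

\subsection{\it Sufficient conditions}
Take $r=\min\{p,q\}$ in Theorem \ref{th_main}, so that $X^s\hookrightarrow F^s_{p,q}$. The $\varPi_N$ are uniformly bounded by (P2), and the second term of $\rho_N^s(f)$ is $O(\|f\|_{F^s_{p,\infty}})$. It remains to estimate $\|\varPi_N\nabla f\|_p$.

If $s<1$, summing a geometric series gives
\[
2^{N(s-1)}|\varPi_N\nabla f|\lc\sup_k2^{k(s-1)}|\La_k\nabla f|,
\]
and so, for every $p$,
\begin{equation}\label{s<1}
\rho_N^s(f)\lc\|f\|_{F^s_{p,\infty}}\qquad(s<1).
\end{equation}
If $s=1$, then $p<1$. Since $\La_k\varPi_N=0$ for $k>N+1$, (P1), H\"older's inequality and (P2) give
\[
\|\varPi_N\nabla f\|_p\lc\|\varPi_N\nabla f\|_{F^0_{p,2}}\lc(N+2)^{(\frac12-\frac1q)_+}\|f\|_{F^1_{p,q}} .
\]
This proves all the upper bounds in Theorems \ref{th_EN} and \ref{th_growth}.

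For later use, let $(s,p)\in\fA$ and $s<t<1$. Clearly $\rho^s_N(f)\le2^{-N(t-s)}\rho_N^t(f)$, and the symbols $2^{N(t-s)}(1-\eta(2^{-N}\xi))$ satisfy (P2) uniformly with $\mu=t-s$. Hence, by \eqref{main} and \eqref{s<1},
\begin{equation}\label{jackson}
\|\E_Nf-f\|_{F^s_{p,q}}\lc2^{-N(t-s)}\|f\|_{F^t_{p,q}} .
\end{equation}

\subsection{\it Necessary conditions}\label{S_nec}
Fix $\psi\in C_c^\infty((0,1)^d)$ with $\int\psi=1$. Then $\E_0\psi=\chi$ and $\langle\E_0f,\psi\rangle=\int_Qf$. By Lemma \ref{L_cube}, the boundedness of $\E_0$ alone forces $(s,p)\in\fA$. The remaining restrictions come from the jumps of $\E_Nf$.

\begin{lemma}\label{L_low}
For $f\in C_c^\infty((0,1)^d)$ and $N\ge1$,
\[
\|\E_Nf-f\|_{F^s_{p,q}}\ge2^{N(s-1)}\big(c\,\|\partial_1f\|_p-C\,2^{-N}\|\nabla^2f\|_\infty\big),
\]
where $c,C>0$ do not depend on $f$ or $N$.
\end{lemma}

\begin{proof}
Let $c_\nu$ be the value of $g=\E_Nf$ on $I_{N,\nu}$. By \eqref{jump},
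\[
L_Ng(2^{-N}(\nu+y))=(c_\nu-c_{\nu-e_1})\gamma(y_1),\qquad y\in(-\tfrac12,\tfrac12)\times(\tfrac14,\tfrac34)^{d-1}.
\]
These boxes are disjoint for different $\nu$, so $\|L_Ng\|_p\gtrsim\|g-g(\cdot-2^{-N}e_1)\|_p$. By Taylor's formula, the two functions
\[
g-g(\cdot-2^{-N}e_1)-2^{-N}\partial_1f\qquad\text{and}\qquad L_Nf
\]
are $O(4^{-N}\|\nabla^2f\|_\infty)$. They are supported in a fixed cube. The lemma follows, since $\|g-f\|_{F^s_{p,q}}\gtrsim2^{Ns}\|L_N(g-f)\|_p$.
\end{proof}

The choice $f=\psi$ shows that the $\E_N$ are not uniformly bounded if $s>1$. It also shows that
\begin{equation}\label{noconv}
\E_N\psi\not\to\psi\ \text{ in }F^s_{p,q}\qquad\text{if }s\ge1 .
\end{equation}
For $s=1$ and $p<1$ consider
\[
f(x)=\psi(x)\sum_{j=1}^N\pm\,2^{-j}e^{2\pi i2^jx_1}.
\]
We have $\|\nabla^2f\|_\infty\lc2^N$. By Khintchine's inequality, some choice of signs gives $\|\partial_1f\|_p\ge cN^{1/2}-C$. The $L_kf$ are supported in a fixed cube, and the vanishing moments of $\beta$ give
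\[
2^k|L_kf|\lc\sum_{j=1}^N2^{k-j}\min\{1,4^{j-k}\}\lc\min\{1,2^{N-k}\}.
\]
Thus $\|f\|_{F^1_{p,q}}\lc N^{1/q}$. If $q>2$, Lemma \ref{L_low} shows that $\E_N$ has norm $\gtrsim N^{1/2-1/q}$ for large $N$. For the other $N$ this is trivial. Theorems \ref{th_EN} and \ref{th_growth} are proved. \qed

\section{Schauder bases: proof of Theorem \ref{th_sch}}\label{S_sch}

\subsection{\it Sufficient conditions}
Let $(s,p)\in\fA$, $s<1$ and $p,q<\infty$. The span of $\sH_d$ consists of all compactly supported dyadic step functions. It is dense in $F^s_{p,q}$, by \eqref{jackson} and the density of $C_c^\infty$. So it suffices to bound $S_Rf$ for $f\in C_c^\infty$, uniformly in $R$.

Let $g=\varsigma(\cdot-\nu)f$. Only Haar functions supported in $I_\nu^{**}$ contribute to $S_Rg$. Let $K$ be the highest level of such a function among $u_1,\dots,u_R$; if there is none, $S_Rg=0$. If $K\ge b$, strong admissibility shows that all those of level at most $K-b$ occur among $u_1,\dots,u_R$. Therefore
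\[
S_Rg=\E_{K-b+1}g+\sum_{k=K-b+1}^KT_k[g,\fa_k]
\]
with sequences $\fa_k$ of zeros and ones. If $K<b$, then $S_Rg$ has a bounded number of terms, all of level less than $b$. By Theorem \ref{th_EN} in the first case and Lemma \ref{L_cube} in the second, $\|S_Rg\|_{F^s_{p,q}}\lc\|g\|_{F^s_{p,q}}$. Since $S_Rg$ is supported in $I^{**}_\nu$, we can sum over $\nu$ by \eqref{loc}. This gives $\|S_Rf\|_{F^s_{p,q}}\lc\|f\|_{F^s_{p,q}}$.

\subsection{\it Necessary conditions}\label{S_sch_nec}
Give the weight $k+|\mu|_\infty$ to each Haar function of level $k$ that lives on $\mu+Q$, $\mu\in\Z^d$, and list $\sH_d$ by nondecreasing weight. This enumeration is strongly admissible, with $b=5$. Suppose it is a Schauder basis of $F^s_{p,q}$. Then $p,q<\infty$ by separability, and $\chi\in F^s_{p,q}$.

We check that the coefficient functional $\lambda_h$ of $h\in\sH_d$ is given on $\cS$ by the expected integral. The functional
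\[
\lambda(g)=\lambda_h(g)-\|h\|_2^{-2}\int gh
\]
is continuous on $Y=F^s_{p,q}\cap L^1$ and vanishes on $\Span\sH_d$. On $Y$, translations are strongly continuous and $\varPi_n\to\mathrm{Id}$ strongly. Let $\chi_j=2^{jd}\chi(2^j\cdot)$. Then $\lambda(\chi_j(\cdot-y))=0$ for dyadic rational $y$, and hence for all $y$. For $\varphi\in\cS$ we have
\[
\lambda(\varphi*\varPi_n\chi_j)=\int\varphi(y)\,\lambda\big(\varPi_n\chi_j(\cdot-y)\big)\,dy ,
\]
because $\lambda$ restricts to a tempered distribution. Letting $n\to\infty$ gives $\lambda(\varphi*\chi_j)=0$. Letting $j\to\infty$ gives $\lambda(\varphi)=0$, as claimed.

The case $h=\chi$ and Lemma \ref{L_cube} now show that $(s,p)\in\fA$. Moreover, the functions $\E_N\psi$, $N\ge1$, form a subsequence of the partial sums of $\psi$. They converge to $\psi$, so $s<1$ by \eqref{noconv}. \qed

\section{Unconditional bases: proof of Theorem \ref{th_unc}}\label{S_unc}

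As explained in the introduction, we have to prove that \eqref{unc_range} is necessary. Let $\sH_d$ be an unconditional basis of $F^s_{p,q}$, and write $\|\cdot\|$ for the quasi-norm of this space. By \S\ref{S_sch_nec}, $(s,p)\in\fA$ and $s<1$, and the $P_E$ are the coordinate projections of the basis. They are therefore uniformly bounded.

\subsection{\it The condition on $p$}
Only the case $s=d/p-d$, $p\le1$, remains to be excluded; compare \cite[\S13]{gsu-besov}. In this case the functions $f_n$ in \eqref{tests} satisfy $\|f_n\|\lc1$. Each $\chi f_n$ is an $L^2$ limit of projections $P_Ef_n$, and $\chi f_n$ tends to the Dirac mass $\delta_0$ in $\cS'$. By the Fatou property, $\delta_0\in F^s_{p,q}$. But $L_k\delta_0=\beta_k$. Choosing a ball on which $|\beta|\ge c>0$ and whose dyadic dilates are disjoint, we get the contradiction
\[
\|\delta_0\|^p\gtrsim\sum_{k\ge1}2^{k(s+d)p-kd}=\infty .
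\]

\subsection{\it Transference from $p$ to $q$}
We show that the $P_E$ also satisfy a form of the inequality in which $p$ is replaced by $q$. Fix $t\in(s,1)$, take $M$ so large that (P6) holds for both $s$ and $t$, and let $Q'=[\frac14,\frac34]^d$.

\begin{proposition}\label{P_trans}
Let $f=\sum c_{k,\nu}w_{k,\nu}$ be a finite sum in which all $I_{k,\nu}$ and $\supp w_{k,\nu}$ lie in $Q$. Let $E$ be a finite set of Haar functions which have mean zero and vanish outside $Q$. Then, with $C$ independent of $f$ and $E$,
\begin{equation}\label{trans}
\sum_{j\ge1}2^{jsq}\int_{Q'}|L_jP_Ef|^q\le C\sum_{k,\nu}2^{k(sq-d)}|c_{k,\nu}|^q .
\end{equation}
\end{proposition}

\begin{proof}
Put $g=P_Ef$, fix $R\ge1$, and consider the bounded functions
\[
\Phi=\one_{Q'}\sum_{j=1}^R2^{jsq}|L_jg|^q,\qquad\Psi=\sum_{k,\nu}2^{ksq}|c_{k,\nu}|^q\one_{I_{k,\nu}} .
\]
We must show that $\int\Phi\le C\int\Psi$, with $C$ also independent of $R$. For $\varphi$ vanishing outside $Q$, we fill $Q$ with small copies of $\varphi$ by setting
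\[
\varphi^{[l]}=\sum_{\mu\in\{0,\dots,2^l-1\}^d}\varphi(2^l\cdot-\mu),\qquad J_l\varphi=2^{-ls}\varphi^{[l]},\qquad U\varphi=\sum_{i=1}^nJ_{im}\varphi .
\]
Here $m$ exceeds $R$ and all levels occurring in $f$ and $E$. Below, $o(1)$ refers to $m\to\infty$ with $f,E,R,n$ fixed. The constants in $\lc$ depend on none of these.

\smallskip
\emph{Upper bound for $Ug$.} Since $\int f=0$, the function $\E_mf$ is a combination of Haar functions on $Q$ with mean zero and level less than $m$. Also $g=P_E\E_mf$. For different $i$ the functions $J_{im}\E_mf$ involve different levels, so $Ug$ is a coordinate projection of $U\E_mf$. Now $J_l\E_mf=\E_{l+m}J_lf$, and $\|J_lf\|_{F^t_{p,q}}\le C_f2^{l(t-s)}$ by (P6). Hence \eqref{jackson} gives $\|J_l\E_mf-J_lf\|\le C_f2^{-m(t-s)}$. Using (P6) once more,
\begin{equation}\label{Uup}
\|Ug\|\lc\|Uf\|+o(1)\lc\Big\|\Big(\sum_{i=1}^n\Psi^{[im]}\Big)^{1/q}\Big\|_p+o(1).
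\end{equation}

\emph{Lower bound for $Ug$.} The functions $L_kg^{[l]}$ are bounded by $C_g$ and supported in a fixed cube. For $k\le l$ they are bounded by $C_g2^{k-l}$, because $g^{[l]}$ has mean zero on each cube of $\sD_l$. For $k>l$ they vanish away from the jumps of $g^{[l]}$, that is, off a set of measure at most $C_g2^{l-k}$. Thus
\[
2^{ks}\|L_kJ_lg\|_p\le C_g2^{-\varepsilon|k-l|},\qquad\varepsilon=\min\{1+s,\tfrac1p-s\}>0 .
\]
So for $k=im+j$, with $1\le i\le n$ and $1\le j\le R$, we have $2^{ks}L_kUg=2^{ks}L_kJ_{im}g+o(1)$ in $L^p$. On the support of $\one_{Q'}^{[im]}$ the main term equals $2^{js}(\one_{Q'}L_jg)^{[im]}$. Keeping only these $k$ in (P5), we obtain
\begin{equation}\label{Ulow}
\Big\|\Big(\sum_{i=1}^n\Phi^{[im]}\Big)^{1/q}\Big\|_p\lc\|Ug\|+o(1).
\end{equation}

\emph{The law of large numbers.} For real bounded $\varphi$ on $Q$,
\[
\int\varphi^{[l]}\varphi^{[l']}=\int\varphi\,\varphi^{[l'-l]}\to\Big(\int\varphi\Big)^2\qquad\text{as }l'-l\to\infty .
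\]
This is clear for dyadic step functions, and follows in general by approximation in $L^2$. Expanding the square, we get
\[
\Big\|\frac1n\sum_{i=1}^n\varphi^{[im]}-\int\varphi\,\Big\|_{L^2(Q)}^2\le\frac{\|\varphi\|_\infty^2}n+o(1).
\]
Apply this to $\Phi$ and $\Psi$, and choose $m=m(n)$ so large that every $o(1)$ term above is at most $1/n$. As $n\to\infty$, the two averages stay bounded and converge in measure on $Q$ to $\int\Phi$ and $\int\Psi$. Combine \eqref{Uup} with \eqref{Ulow}, divide by $n^{1/q}$, and let $n\to\infty$. This gives $(\int\Phi)^{1/q}\lc(\int\Psi)^{1/q}$.
\end{proof}

\subsection{\it The condition on $q$}
We apply \eqref{trans} to translates of the functions in \eqref{tests}. Let $h=h^{e_1}_{0,0}$. By \eqref{jump}, $\int_{Q'}|L_jh|^q=c\,2^{-j}$ for $j\ge1$, with $c>0$.

For $f=g_n(\cdot-e_1/2)$ and $E=\{h\}$ we have $P_Ef=-2nh$. So \eqref{trans} reads
\[
n^q\sum_{j\ge1}2^{j(sq-1)}\lc\sum_{k=1}^n2^{k(sq+q-1)} .
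\]
Hence $s<1/q$, and $s>1/q-1$ if $q>1$.

It remains to show that $s>d/q-d$ if $q\le1$. Let $z=(\frac12,\dots,\frac12)$ and $f=f_n(\cdot-z)$. The right side of \eqref{trans} is $C2^{n(sq+dq-d)}$. For $E=\{h\}$ we have $P_Ef=-2h$, so $s\ge d/q-d$.

Suppose that $s=d/q-d$, and let $E$ exhaust the Haar functions which vanish outside $H=[\frac12,1)^d$. Then $P_Ef\to\one_Hf-2^d\one_H$ in $L^2$. As $n\to\infty$, this limit tends to $\delta_z-2^d\one_H$ in $\cS'$. By \eqref{trans} and Fatou's lemma,
\[
\sum_{j\ge1}2^{jsq}\int_{Q'}\big|\beta_j(x-z)-2^dL_j\one_H(x)\big|^q\,dx<\infty .
\]
However, the $L_j\one_H$ are uniformly bounded, while $|\beta_j(\cdot-z)|\gtrsim2^{jd}$ on a subset of $Q'$ of measure $\gtrsim2^{-jd}$. So every term with large $j$ is $\gtrsim2^{j(sq+dq-d)}=1$. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{cs} M. Christ, A. Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. 93 (2006), 447--473.

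\bibitem{FJ} M. Frazier, B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{gsu-wav} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{On uniform boundedness of dyadic averaging operators in spaces of Hardy-Sobolev type}, Anal. Math. 43 (2017); arXiv:1610.04145.

\bibitem{gsu} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{The Haar system as a Schauder basis in spaces of Hardy-Sobolev type}, J. Fourier Anal. Appl. 24 (2018); arXiv:1609.08225.

\bibitem{gsu-besov} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{Basis properties of the Haar system in limiting Besov spaces}, arXiv:1901.09117.

\bibitem{gsu-tl} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{The Haar system in Triebel-Lizorkin spaces: endpoint results}, J. Geom. Anal. 31 (2021); arXiv:1907.03738.

\bibitem{gsu-frames} G. Garrig\'os, A. Seeger, T. Ullrich, \emph{Haar frame characterizations of Besov-Sobolev spaces and optimal embeddings into their dyadic counterparts}, arXiv:2209.02630.

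\bibitem{oswald} P. Oswald, \emph{Multivariate Haar systems in Besov function spaces}, arXiv:2002.12917.

\bibitem{park} B. J. Park, \emph{Sharp estimates for pseudo-differential operators of type $(1,1)$ on Triebel-Lizorkin and Besov spaces}, Studia Math. 250 (2020); arXiv:1710.00476.

\bibitem{rt} P.-A. Raviart, J.-M. Thomas, \emph{A mixed finite element method for 2nd order elliptic problems}, in: Lecture Notes in Math. 606, Springer, 1977, 292--315.

\bibitem{RS} T. Runst, W. Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

\bibitem{su} A. Seeger, T. Ullrich, \emph{Haar projection numbers and failure of unconditional convergence in Sobolev spaces}, Math. Z. 285 (2017); arXiv:1507.01211.

\bibitem{sudet} A. Seeger, T. Ullrich, \emph{Lower bounds for Haar projections: deterministic examples}, Constr. Approx. 46 (2017); arXiv:1511.01470.

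\bibitem{Tr83} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{Tr92} H. Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\bibitem{triebel-bases} H. Triebel, \emph{Bases in function spaces, sampling, discrepancy, numerical integration}, European Mathematical Society, 2010.

\bibitem{Tr20} H. Triebel, \emph{Theory of function spaces IV}, Birkh\"auser, 2020.

\end{thebibliography}

\end{document}
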